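\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Hc}{\dot H^{1/2}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Scattering for the focusing $\dot H^{1/2}$-critical Hartree equation without symmetry, and the ground state threshold in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $i\partial_tu+\Delta u=-(|\cdot|^{-3}*|u|^2)u$ with data in $\Hc(\R^d)$, $d\ge5$. Gao, Miao and Xu proved that radial solutions in $\R^5$ scatter if their critical norm stays below a certain variational constant, and asked whether the norm of the ground state is admissible. We remove the radial assumption in every dimension $d\ge5$ and prove that the variational constant is never optimal. In all sufficiently large dimensions we prove that the optimal constant is exactly the $\Hc$ norm of the ground state.
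\end{abstract}

\section{Introduction}

This paper concerns the focusing Hartree equation
\begin{equation}\label{eq}
i\partial_tu+\Delta u=-F(u),\qquad F(u)=(|\cdot|^{-3}*|u|^2)u,
\end{equation}
in $\R^d$, $d\ge5$. The group $G$ of maps $f\mapsto e^{i\theta}\lambda^{(d-1)/2}f(\lambda(\cdot-x_0))$ acts on its solutions, with the parabolic change of time, and preserves the $\Hc$ norm. Put $Z(I)=L^8_tL_x^{4d/(2d-3)}(I\times\R^d)$. A \emph{solution} is a function in $C_t\Hc$ which lies in $Z$ on compact time intervals and obeys Duhamel's formula. It \emph{blows up forward} if its $Z$ norm is infinite near the right end of its life-span, and similarly backward. For $d=5$, these notions agree with those defined through $L^3_tL_x^{15/4}$ in \cite{GMX}, by interpolation and Strichartz's estimate.

\begin{theorem}[Local theory, cf.\ \cite{CW}]
Each $u_0\in\Hc$ generates a unique maximal life-span solution $u:I\times\R^d\to\mathbb C$. If $u$ does not blow up forward, then $\sup I=\infty$ and $u$ scatters forward, that is, $e^{-it\Delta}u(t)$ converges in $\Hc$. Small data satisfy $\|u\|_{Z(\R)}\lesssim\|u_0\|_{\Hc}$.
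\end{theorem}

Write
\[
M(f)=\|f\|_2^2,\quad S(f)=\|f\|_{\Hc}^2,\quad K(f)=\|\nabla f\|_2^2,\quad P(f)=\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|^3}\,dx\,dy .
\]
A \emph{ground state} is a positive radial maximizer $\bar Q$ of $P/(M^{1/2}K^{3/2})$, normalized by $-\Delta\bar Q+\bar Q=F(\bar Q)$. Ground states exist, and they are smooth, radially decreasing and exponentially decaying \cite{MVS}. We fix one. Define
\[
\Sigma(A)=\sup\Big\{\|u\|_{Z(I)}:\ u\text{ solves \eqref{eq} on }I,\ \sup_I\|u\|_{\Hc}\le A\Big\},\qquad A_c=\sup\{A:\Sigma(A)<\infty\}.
\]
Thus every solution with $\limsup_{t\to\sup I}\|u(t)\|_{\Hc}<A_c$ is global and scatters forward. The solution $e^{it}\bar Q$ shows that $0<A_c\le\|\bar Q\|_{\Hc}$.

Let $C_d$ be the best constant in $P\le C_dSK$, and put $A_0=(4/(3C_d))^{1/2}$. Gao, Miao and Xu \cite{GMX} showed that for $d=5$
\[
A_0=\tfrac{\sqrt6}{3}\|Q\|_{\Hc},\qquad\text{where}\quad-\Delta Q+|\nabla|Q=F(Q)
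\]
and $Q$ is an optimizer. Their main theorem states that radial solutions in $\R^5$ with $\sup_t\|u\|_{\Hc}<A_0$ scatter. They asked whether $A_0$ is optimal, and whether $\|\bar Q\|_{\Hc}$ can take its place.

The ground state is known to give the threshold for the energy-critical Hartree equation in dimensions $d\ge5$ \cite{LMZ}, and for the mass-critical one \cite{MMRZ}. In those cases the critical norm is the quantity that appears in the variational characterization of the ground state. For \eqref{eq} with $H^1$ data, the dynamics below and at the mass-energy of $\bar Q$ are described in \cite{GW,AR}. For NLS, Duyckaerts and Roudenko \cite{DR} obtained a scattering criterion involving the product of mass and potential energy. These results do not apply to a bound on the $\Hc$ norm alone, which allows arbitrarily large or infinite mass and energy. The number $A_c$ is studied for mass-subcritical NLS in \cite{Mas,KMMV}. Its equality with the norm of the ground state is posed as an open problem in \cite{KMMV}, where the obstacle is identified: the ground state has no known variational characterization in terms of the critical norm.

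Our main results are as follows. Neither assumes any symmetry.

\begin{theorem}\label{T1}
For every $d\ge5$ one has $A_c>A_0$. In particular, for $d=5$ there is $\varepsilon>0$ such that every maximal life-span solution with
\[
\sup_{t\in I}\|u(t)\|_{\Hc}\le\Big(\frac{\sqrt6}{3}+\varepsilon\Big)\|Q\|_{\Hc}
\]
is global and scatters, with a uniform bound on $\|u\|_{L^3_tL^{15/4}_x}$.
\end{theorem}

\begin{theorem}\label{T2}
There is $d_0$ such that $A_c=\|\bar Q\|_{\Hc}$ for all $d\ge d_0$. Thus, if
\[
\limsup_{t\to\sup I}\|u(t)\|_{\Hc}<\|\bar Q\|_{\Hc},
\]
then $\sup I=\infty$ and $u$ scatters forward. If equality holds and $u$ blows up forward, then $g_nu(t_n)\to\bar Q$ in $\Hc$ for some $t_n\to\sup I$ and $g_n\in G$.
\end{theorem}

\begin{remark}\label{R1}
The natural conjecture is that $A_c=\|\bar Q\|_{\Hc}$ for every $d\ge5$. We do not prove it for $5\le d<d_0$, and we compute neither $d_0$ nor $\varepsilon$. For $d=5$, Section 3 locates the threshold: $0.9\,\|\bar Q\|_{\Hc}<A_0<A_c\le\|\bar Q\|_{\Hc}$.
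\end{remark}

Call a nonzero global solution \emph{soliton-like} if, for some path $x(t)$, the set $\{u(t,\cdot+x(t)):t\in\R\}$ is precompact in $H^s$ for every $s\ge0$. Let $\mathcal C$ be the set of data whose solutions blow up in both directions and satisfy $\sup_t\|u\|_{\Hc}\le A_c$.

\begin{theorem}\label{T3}
Let $d\ge5$. The set $\mathcal C$ is not empty. Every nonempty closed subset of $\mathcal C$ which is invariant under $G$ and under the flow contains the datum of a soliton-like solution.
\end{theorem}

The proof of Theorem \ref{T3} follows the scheme of Kenig--Merle \cite{KM} and Killip--Visan \cite{KV}, which \cite{GMX} carried out for radial data in $\R^5$. For the gain of regularity we replace the radial tools of \cite{GMX} by a double Duhamel argument in the spirit of Tao \cite{Tao}.

The main new argument is the proof of Theorem \ref{T2}. The virial identity by itself gives no information above $A_0$, because $\bar Q$ is not a critical point of $SK/P$. We add to the virial functional a rank-two quadratic form, built from the solution of a linearized elliptic equation, which cancels the first variation at $\bar Q$ exactly. We then prove that the corrected functional is monotone whenever $S\le S(\bar Q)$. Large dimension is used here: near-optimizers concentrate on a sphere, and the Hartree interaction is close to a form of finite rank.

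The paper is organized as follows. Sections 2 and 3 collect the tools. Sections 4--7 prove Theorem \ref{T3}, and Section 8 proves Theorem \ref{T1}. Section 9 studies the ground state in high dimensions, and Section 10 proves Theorem \ref{T2}.

\section{Preliminaries}

\subsection{Notations}
We write $L^{[\sigma]}=L^r(\R^d)$ with $\frac1r=\frac12-\frac\sigma d$, and $u_N$, $u_{\le N}$, $u_{>N}$ for the Littlewood--Paley pieces. The dispersive and Bernstein inequalities read
\[
\|e^{it\Delta}f\|_{[\sigma]}\lesssim|t|^{-\sigma}\|f\|_{[-\sigma]},\qquad\|f_N\|_{[\sigma']}\lesssim N^{\sigma'-\sigma}\|f_N\|_{[\sigma]}\quad(\sigma'\ge\sigma).
\]
Let $\N(f_1,f_2,f_3)=(|\cdot|^{-3}*(f_1\bar f_2))f_3$. By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{tri}
\|\N(f_1,f_2,f_3)\|_{[\sigma_1+\sigma_2+\sigma_3-3]}\lesssim\prod_j\|f_j\|_{[\sigma_j]}\qquad(0<\sigma_1+\sigma_2<3).
\end{equation}

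\subsection{Strichartz's estimates}
Let $\mathcal D$ be the Duhamel operator. Note that $Z=L^8L^{[3/4]}$, and put $\|f\|_W=\|f\|_Z+\||\nabla|^{1/2}f\|_{L^2L^{[1]}}$. The dispersive inequality and fractional integration in time give
\begin{equation}\label{Z}
\|\mathcal D\N(f_1,f_2,f_3)\|_Z\lesssim\|\N(f_1,f_2,f_3)\|_{L^{8/3}L^{[-3/4]}}\lesssim\prod_j\|f_j\|_Z .
\end{equation}
Strichartz's estimate \cite{KT} with the dual space $L^{4/3}L^{[-1/2]}$ and the fractional Leibniz rule give
\begin{equation}\label{W}
\|\mathcal D\N(f_1,f_2,f_3)\|_{W\cap L^\infty\Hc}\lesssim\sum_i\|f_i\|_W\prod_{j\ne i}\|f_j\|_Z .
\end{equation}
Subdividing the time interval, these estimates yield the local theory, continuous dependence in $W\cap L^\infty\Hc$, and \emph{stability}. By stability we mean the following. If $\|\tilde u\|_{Z(I)}\le B$, and $\tilde u$ satisfies Duhamel's formula with datum $u_0$ up to an error of size $\epsilon\le\epsilon_0(B)$ in $Z(I)$, then the solution with datum $u_0$ exists on $I$ and $\|u-\tilde u\|_{Z(I)}\lesssim_B\epsilon$. We also use the smoothing estimate \cite{BK}
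\begin{equation}\label{smooth}
\|\langle x\rangle^{-1}|\nabla|^{1/2}e^{it\Delta}f\|_{L^2_{t,x}}\lesssim\|f\|_2 .
\end{equation}

\subsection{Concentration compactness}
\begin{lemma}[Linear profiles, \cite{Shao}]
A bounded sequence in $\Hc$ has a subsequence of the form
\[
\phi_n=\sum_{j\le J}g_n^je^{it_n^j\Delta}\phi^j+r_n^J,\qquad g_n^j\in G,\qquad t_n^j\equiv0\ \text{ or }\ t_n^j\to\pm\infty .
\]
The frames are orthogonal: for two different indices, the relative scale, position or time diverges. Moreover $S(\phi_n)=\sum_{j\le J}S(\phi^j)+S(r_n^J)+o(1)$ and $\lim_J\limsup_n\|e^{it\Delta}r_n^J\|_Z=0$.
\end{lemma}

Let $v^j$ be the solution with $\|v^j(t_n^j)-e^{it_n^j\Delta}\phi^j\|_{\Hc}\to0$. Let $v_n^j$ and $u_n$ be the solutions with data $g_n^jv^j(t_n^j)$ and $\phi_n$.

\begin{lemma}\label{super}
Let $I_n\ni0$ be intervals with $\limsup_n\|v_n^j\|_{Z(I_n)}<\infty$ for each $j$. Then $u_n$ exists on $I_n$ for large $n$, and
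\[
\lim_J\limsup_n\Big\|u_n-\sum_{j\le J}v_n^j\Big\|_{Z(I_n)}=0,\qquad\limsup_n\Big\|\sum_{j\le J}v_n^j\Big\|_{Z(I_n)}^2\le\sum_j\limsup_n\|v_n^j\|_{Z(I_n)}^2<\infty .
\]
\end{lemma}
\begin{proof}
Approximating by $C_c^\infty$ functions, orthogonality gives $v_n^i\bar v_n^j\to0$ in $L^4L^{2d/(2d-3)}$ for $i\ne j$. With the small data theory this proves the second claim. It also shows that $\N(v_n^i,v_n^j,v_n^k)\to0$ in $L^{8/3}L^{[-3/4]}$ if $i\ne j$. If $i=j\ne k$, apply the same approximation to $|\cdot|^{-3}*|v^i|^2\in L^4L^{2d/3}$ and to $v^k$. Now use \eqref{Z} and stability.
\end{proof}

\section{A sharp Hardy--Littlewood--Sobolev type inequality}

Put $r=|x|$ and
\[
\Omega=\frac2{1+r^2},\qquad\sigma=\frac{r^2-1}{r^2+1}=1-\Omega,\qquad\omega(x)=(\Omega x,\sigma)\in\mathbb S^d,\qquad\kappa(x)=\big(|x|^2/2\big)^{-3/2}.
\]
The stereographic map $\omega$ has Jacobian $\Omega^d$, and
\begin{equation}\label{conf}
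\kappa(x-x')=\Omega(x)^{3/2}\,\Omega(x')^{3/2}\,(1-\omega\cdot\omega')^{-3/2}.
\end{equation}
The next lemma combines the sharp Hardy--Littlewood--Sobolev and Sobolev inequalities. Their optimizers both correspond to constants on the sphere.

\begin{lemma}[\cite{Lieb,Bec}]\label{sharp}
Let $0<\gamma<d$ and $f=\Omega^{d/2-\gamma/4}\tilde f\circ\omega$. Let $\tilde f_k$ be the component of $\tilde f$ in the spherical harmonics of degree $k$. Then
\[
\||\nabla|^{\gamma/4}f\|_2^2=\sum_k\ell_{k,\gamma}\|\tilde f_k\|_2^2,\qquad\ell_{k,\gamma}=\frac{\Gamma(k+d/2+\gamma/4)}{\Gamma(k+d/2-\gamma/4)},
\]
\[
\iint\kappa(x-y)^{\gamma/3}|f(x)|^2|f(y)|^2\le\Lambda_\gamma\,\ell_{0,\gamma}^{-2}\,\||\nabla|^{\gamma/4}f\|_2^4,
\]
where $\Lambda_\gamma$ is the mean of $(1-\omega\cdot\omega')^{-\gamma/2}$ over the sphere.
\end{lemma}

Since $\||\nabla|^{3/4}f\|_2^4\le SK$, the lemma gives $A_0^2\ge\frac{5\pi}8\big(\Gamma(\frac{13}4)/\Gamma(\frac74)\big)^2>15.1$ when $d=5$. On the other hand, $f=e^{-r}$ in $\R^5$ has $P/(M^{1/2}K^{3/2})=7/96$, by Newton's theorem. As $K(\bar Q)=\frac34P(\bar Q)$, we get $S(\bar Q)\le(M(\bar Q)K(\bar Q))^{1/2}\le128/7$. This gives the first inequality in Remark \ref{R1}.

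\section{Reduction to almost periodic solutions}

\begin{proposition}[Palais--Smale condition]\label{PS}
Let $u_n$ be solutions on $I_n\ni0$ such that $\limsup_n\sup_{I_n}\|u_n\|_{\Hc}\le A_c$ and $\|u_n\|_{Z(I_n\cap\R^\pm)}\to\infty$ for both signs. Then a subsequence of $u_n(0)$ converges modulo $G$ to an element of $\mathcal C$.
\end{proposition}
\begin{proof}
{\bf Step 1: a bad profile.} Decompose $u_n(0)$ into profiles. Call $j$ bad if $v^j$ blows up forward. There are finitely many bad indices by the small data theory, and at least one by Lemma \ref{super}. For $m\in\mathbb N$, let $T_n^m$ be the first time $T$ at which a bad $v_n^j$ has norm $m$ in $Z([0,T])$. Lemma \ref{super} applies on $[0,T_n^m]$, so $T_n^m\in I_n$ for large $n$.

After a diagonal extraction, one bad profile $v$ is the first to reach the value $m$ for infinitely many $m$. We pass to its frame. The initial time of $u_n$ becomes $t_n$, where either $t_n\equiv0$, or $t_n\to-\infty$ and $v$ scatters backward. The other profiles tend weakly to zero in this frame. By Lemma \ref{super} and equicontinuity in time, $u_n(t)\rightharpoonup v(t)$ in $\Hc$ for each $t\ge\lim t_n$ in the life-span of $v$, and $\|v(t)\|_{\Hc}\le A_c$.

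{\bf Step 2: convergence in $Z$.} Since $v$ blows up forward, for each $\epsilon>0$ there are arbitrarily late times $\tau$ with $S(v(\tau))>A_c^2-\epsilon^2$. Put $w_n=u_n-v$. Then $w_n(\tau)\rightharpoonup0$ and $\limsup_n\|w_n(\tau)\|_{\Hc}\le\epsilon$. Decompose $u_n(\tau)$ with $v(\tau)$ as its first profile, and apply Lemma \ref{super} backward from $\tau$. On any interval $J$ ending at $\tau$ with $v\in Z(J)$, we get $\limsup_n\|w_n\|_{Z(J)}\lesssim\epsilon$.

If $t_n\to-\infty$, the choice $J=(-\infty,\tau]$ contradicts the hypothesis on negative times. So $t_n\equiv0$. As $\epsilon$ is arbitrary, $w_n\to0$ in $Z([0,\tau])$ for every fixed $\tau$.

{\bf Step 3: convergence in $\Hc$.} The $w_n$ are bounded in $W([0,\tau])$. We claim that $\mathcal D(F(u_n)-F(v))\to0$ in $L^\infty([0,\tau];\Hc)$. Terms with at least two factors $w_n$ tend to zero by \eqref{W}. In the other terms, \eqref{W} allows us to replace $v$ by a $C_c^\infty$ function. Then $\|\langle x\rangle\N\|_{L^2_{t,x}}\lesssim\|w_n\|_Z$, and the dual of \eqref{smooth} proves the claim.

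Hence $\|w_n(0)\|_{\Hc}=\|w_n(\tau)\|_{\Hc}+o(1)\le\epsilon+o(1)$, so $u_n(0)\to v(0)$. Stability and continuous dependence show that $v(0)\in\mathcal C$.
\end{proof}

Since $\Sigma(A)=\infty$ for $A>A_c$, such sequences exist, and $\mathcal C\ne\emptyset$. The proposition also shows that $\mathcal C=G\mathcal K$ with $\mathcal K\subset\mathcal C$ compact. So a solution with datum in $\mathcal C$ has the form
\begin{equation}\label{ap}
u(t,x)=N(t)^{(d-1)/2}\phi_t\big(N(t)(x-x(t))\big),\qquad\phi_t\in\mathcal K,
\end{equation}
where we take $\mathcal K$ invariant under phase rotations.

\section{No finite-time blow up}

\begin{proposition}\label{glob}
Solutions with data in $\mathcal C$ are global. A set as in Theorem \ref{T3} contains the datum of a solution with $\inf_tN(t)>0$.
\end{proposition}
\begin{proof}
Suppose $T=\sup I<\infty$. The existence time is bounded below on $\mathcal K$, so $N(t)\to\infty$ as $t\to T$. By \eqref{ap}, $u(t)\to0$ in $L^2_{\rm loc}$. For a bump function $\chi$,
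\begin{equation}\label{flux}
\Big|\frac d{dt}\int\chi(x/R)|u|^2\Big|\lesssim R^{-1}\|u\|_{\Hc}^2 .
\end{equation}
Integrating up to $T$ and letting $R\to\infty$ gives $u=0$, which is absurd.

By global existence and compactness, $N(t)\sim_nN(t')$ whenever $|t-t'|\le nN(t')^{-2}$. We claim that for each $n$ there is $t_n$ with $N(t)\ge N(t_n)/2$ for $|t-t_n|\le nN(t_n)^{-2}$. Otherwise we find times $s_j$ with $N(s_{j+1})<N(s_j)/2$ and $|s_{j+1}-s_j|\le nN(s_j)^{-2}$. Then $|s_j-s_0|\le nN(s_j)^{-2}$, so $N(s_0)\sim_nN(s_j)\to0$, a contradiction. Any limit point of $\phi_{t_n}$ is the required datum.
\end{proof}

\section{Negative regularity and absence of cascades}

Let $u$ be the solution from Proposition \ref{glob}. The dispersive inequality and \eqref{ap} give $e^{-it\Delta}u(t)\rightharpoonup0$ as $t\to\pm\infty$. Therefore, as weak limits,
\begin{equation}\label{duh}
u(t)=-i\int_t^{\infty}e^{i(t-s)\Delta}F(u)\,ds=i\int_{-\infty}^te^{i(t-s)\Delta}F(u)\,ds .
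\end{equation}
Put $\delta=1/16$ and $e(N)=\sup_t\|u_{>N}(t)\|_2$.

\begin{proposition}\label{neg}
We have $\sup_t\|u_N\|_2\lesssim N^\delta$ and $N(t)\sim1$.
\end{proposition}
\begin{proof}
Consider the bounded nondecreasing sequences
\[
b_N=\sup_{N'\le N,\,t}N'^{1/2}\|u_{N'}\|_2,\qquad c_N=\sup_{N'\le N,\,t}N'^{-3/4}\|u_{N'}\|_{[5/4]} .
\]
Since $\inf N(t)>0$, we have $b_N\to0$ as $N\to0$. By interpolation, $\|u_{\le N}\|_{[5/8]}^2\lesssim N^{1/4}b_Nc_N$. So \eqref{tri} gives
\[
\|F(u_{\le N})-F(u_{\le N/2})\|_{[-7/4]}\lesssim N^{-1/4}b_N^2c_N .
\]
By \eqref{duh}, the dispersive inequality and Bernstein's inequality,
\[
\|u_N\|_{[5/4]}\lesssim\int_0^\infty\min(s^{-5/4},N^{5/2})\,ds\ \sup_t\|F(u)_N\|_{[-5/4]}\lesssim N\sup_t\|F(u)_N\|_{[-7/4]} .
\]
As $F(u_{\le N/16})_N=0$, telescoping yields
\[
c_N\lesssim\sum_{N'\ge N}(N/N')^{1/4}b_{N'}^2c_{N'} .
\]
Since $b_N$ is small for small $N$, this bounds $\sup_Nc_N(N+\epsilon)^{-1/8}$ uniformly in $\epsilon>0$. Hence $c_N\lesssim N^{1/8}$. By interpolation, $\|u_N\|_{[15/32]}\lesssim\min(N^{1/64},N^{-1/32})$, so $u\in L^\infty L^{[15/32]}$. Then \eqref{tri} gives
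\begin{equation}\label{Fhigh}
\sup_t\|F(u)_{>N}\|_{[-2-\delta]}\lesssim e(N/8).
\end{equation}

Pairing the two formulas in \eqref{duh}, we obtain
\[
\|u_N\|_2^2\lesssim e(N/16)^2\int_0^\infty\!\!\int_0^\infty\min\big((s+s')^{-2-\delta},N^{4+2\delta}\big)\,ds\,ds'\lesssim N^{2\delta}e(N/16)^2 .
\]
Starting from $e(N)\lesssim N^{-1/2}$, finitely many iterations show that $e$ is bounded. Thus $\|u_N\|_2\lesssim N^\delta$ and $u\in L^\infty L^2$. The mass is conserved by \eqref{flux}.

If $N(t_n)\to\infty$, then $\|u_N(t_n)\|_2\to0$ for each $N$. Since $\|u_N\|_2\lesssim\min(N^\delta,N^{-1/2})$, the mass would vanish. So $N(t)$ is bounded.
\end{proof}

\section{Additional regularity for the soliton}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{neg}, the orbit of $u$ is precompact in $L^2\cap\Hc$ modulo translations. It suffices to prove that, for every $\eta>0$, we have $e(N)\lesssim\eta\,e(N/8)$ for all large $N$, with a constant independent of $\eta$. Then $e$ decays faster than any power of $N$.

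Fix a time, and translate it and $x(t)$ to the origin. Let $A^\pm$ be the contributions of $0\le\pm s\le T$ to the two formulas \eqref{duh} for $u_{>N}(0)$. Then
\[
\|u_{>N}\|_2^2\lesssim\|A^+\|_2^2+\|A^-\|_2^2+|\langle u_{>N}-A^+,u_{>N}-A^-\rangle| .
\]
By \eqref{Fhigh}, the last term is $O(T^{-\delta}e(N/8)^2)$. Fix $T$ with $T^{-\delta}\le\eta^2$.

In $A^\pm$ we may replace $F(u)$ by $F(u)-F(u_{\le N/8})$. This is a sum of terms $\N$ with one factor $u_{>N/8}$ and two factors $f,g\in\{u,u_{\le N/8}\}$. Pair such a term with $\Phi=e^{is\Delta}\phi_{>N}$, where $\|\phi\|_2=1$. By \eqref{tri}, the result is bounded by
\[
Ce(N/8)\,\|f\|_{L^4L^{[1]}}\|g\|_{L^4L^{[1]}}\|\Phi\|_{L^2L^{[1]}} .
\]
The translates of $u$ form a precompact set in $L^4([-T,T];L^{[1]})$. So for large $N$ we may replace $f$ and $g$ by members of a fixed finite set of $C_c^\infty$ functions, at a cost $\eta\,e(N/8)$. After this replacement the pairing is at most $C_\eta e(N/8)\|\langle x\rangle^{-1}\Phi\|_{L^2_{t,x}}$. By \eqref{smooth}, this is $O(C_\eta N^{-1/2}e(N/8))$.
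\end{proof}

\section{No soliton at the level $A_0$}

A soliton-like solution conserves its mass, its energy and its momentum $\mathcal P=\int j$, where $j=\im(\bar u\nabla u)$. We use the interaction form of the virial identity, as in \cite{DM}.

\begin{lemma}\label{virial}
For a soliton-like solution, $\displaystyle\lim_{T\to\infty}\frac1T\int_0^T\big(K-\tfrac34P\big)\,dt=|\mathcal P|^2/M$.
\end{lemma}
\begin{proof}
Let $\rho=|u|^2$ and $\phi_R(x)=x\chi(x/R)$, where the bump function $\chi$ equals $1$ near $0$. Then $\mathcal I_R=\iint\phi_R(x-y)\cdot j(x)\rho(y)$ is $O(R)$. The local conservation laws give
\begin{align*}
\dot{\mathcal I}_R={}&2\iint\partial_l\phi_R^k(x-y)\big[\re(\partial_k\bar u\,\partial_lu)(x)\rho(y)-j_k(x)j_l(y)\big]+O(R^{-2})\\
&-\frac32\iiint\big[\phi_R(x-y)-\phi_R(x'-y)\big]\cdot\frac{x-x'}{|x-x'|^5}\,\rho(x)\rho(x')\rho(y).
\end{align*}
By dominated convergence and compactness of the orbit, this tends to $2(MK-|\mathcal P|^2)-\frac32MP$ as $R\to\infty$, uniformly in $t$. Average in time, and then let $R\to\infty$.
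\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose $A_c\le A_0$, and let $u$ be given by Theorem \ref{T3}. We have $S(|u|)\le S(u)\le A_0^2$. The inequality $|\nabla|f||\le|\nabla f|$, applied to $f=e^{-ix\cdot\mathcal P/M}u$, gives $K(|u|)\le K(u)-|\mathcal P|^2/M$. Hence
\begin{equation}\label{chain}
\tfrac34P(u)\le A_0^{-2}S(|u|)K(|u|)\le K(u)-|\mathcal P|^2/M .
\end{equation}
By Lemma \ref{virial}, the integral of the difference of the two sides over suitable unit time intervals tends to zero. Passing to a limit of translates, we may assume that equality holds in \eqref{chain} for $0\le t\le1$.

Then $S(|u|)=S(u)$. Since $S(f)=c\iint|f(x)-f(y)|^2|x-y|^{-d-1}$, the phase of $u(t)$ is constant in space. So $j=0$, the modulus $\phi=|u|$ is independent of $t$, and $-\Delta\phi+\lambda\phi=F(\phi)$ for some real $\lambda$. But $\phi$ also maximizes $P/(SK)$, so
\[
\frac{2F(\phi)}{P}=\frac{-\Delta\phi}{K}+\frac{|\nabla|\phi}{S}.
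\]
Eliminating $F(\phi)$ gives $\big[(\frac2P-\frac1K)|\xi|^2-\frac1S|\xi|+\frac{2\lambda}P\big]\hat\phi=0$. The bracket vanishes only on a null set. Thus $\phi=0$, a contradiction.
\end{proof}

\section{The ground state in high dimensions}

From now on $d$ is large, \emph{all implicit constants are independent of $d$}, and $o(1)$ refers to $d\to\infty$. Put
\[
\hbar=\frac2{d-2},\qquad p=-i\hbar\nabla,\qquad V_0=\Omega^{3/2}.
\]
After multiplying $u$ by a constant and rescaling time, \eqref{eq} becomes
\begin{equation}\label{eqh}
i\hbar\,\partial_tu=p^2u-\tfrac43(\kappa*|u|^2)u .
\end{equation}
We redefine the functionals accordingly:
\[
K(f)=\|pf\|_2^2,\quad S(f)=\||p|^{1/2}f\|_2^2,\quad D(\nu,\nu')=\int(\kappa*\nu)\nu',\quad P(f)=D(|f|^2,|f|^2).
\]
We write $\|\nu\|_D^2=D(\nu,\nu)$ and $\|f\|_\HH^2=K(f)+S(f)$. The energy is now $K-\frac23P$. Lemma \ref{sharp} with $\gamma=3$ and $\gamma=6$ gives
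\begin{equation}\label{PSK}
P(f)\le(1+C\hbar)\||p|^{3/4}f\|_2^4\le(1+C\hbar)SK,\qquad\iint\kappa^2|f|^2|f|^2\le(1+C\hbar)\||p|^{3/2}f\|_2^4 .
\end{equation}
In particular $\|\re(\bar fg)\|_D\lesssim\|f\|_\HH\|g\|_\HH$. Below, $e$ denotes a unit vector, $x_e=e\cdot x$ and $p_e=e\cdot p$.

\subsection{Two quadratic forms}
Define
\[
\A=p^2+|p|-2V_0,\qquad\B=p^2+\tfrac13-\tfrac43V_0=\tfrac23\A+\tfrac13(|p|-1)^2,
\]
and $\|f\|_\A^2=\langle f,\A f\rangle$, $\|f\|_\B^2=\langle f,\B f\rangle$. A form is said to be $O(\A)$ if it is bounded by $C\|f\|_\A\|g\|_\A$.

We use two descriptions of $\A$. First, take $\gamma=3$ in Lemma \ref{sharp}. Then $\int V_0|f|^2=\|\tilde f\|_2^2$, and
\begin{equation}\label{Asph}
\|f\|_\A^2=\big\|(|p|-|p|^{1/2})f\big\|_2^2+2\sum_k(\ell_k-1)\|\tilde f_k\|_2^2,\qquad\ell_k=\big(1+\hbar(k+\tfrac12)\big)^{3/2}(1+O(\hbar^2)).
\end{equation}
In particular $0\le|p|^{3/2}-V_0\le\A/2$ and $\hbar V_0\lesssim\A$.

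Second, let $\ba=\hbar\nabla+x/r^2$. Then $p^2=\ba^*\ba+r^{-2}$, which is Hardy's inequality, and so $|p|\ge r^{-1}$ by operator monotonicity. Thus
\begin{equation}\label{Ahardy}
\A=\ba^*\ba+(|p|-r^{-1})+U,\qquad\B=\ba^*\ba+\tfrac23U+\tfrac13(r^{-1}-1)^2,
\end{equation}
where $U=r^{-2}+r^{-1}-2V_0$. Since $V_0=r^{-3/2}(1-\sigma^2)^{3/4}$, we have $U\sim\sigma^2(r^{-2}+r^{-1})$.

\begin{lemma}\label{forms}
\begin{itemize}
\item[(i)] $\sqrt\hbar\|f\|_\HH\lesssim\|f\|_\A\le\|f\|_\HH$, $\ \A\le\frac32\B$, and $\hbar+\sigma^2\lesssim\B$.
\item[(ii)] The forms $x_e^2r^{-4}$, $p_e^2$ and $|p|-p^2-\sigma V_0$ are $O(\A)$.
\item[(iii)] If $0<\epsilon\le\frac12$, $f'=1_{|p|\le\epsilon}f$ and $f''=f-f'$, then $\|f'\|_\HH+\|f''\|_\A+\sqrt\epsilon\|f''\|_\B\lesssim\|f\|_\A$.
\item[(iv)] Fix a smooth radial $\chi$ with $\chi=0$ for $r\le2$ and $\chi=1$ for $r\ge3$. Then $\|\chi f\|_\HH\lesssim\|f\|_\A$.
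\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{Asph} and \eqref{Ahardy}. For (ii), the identity
\[
2\re\langle x_er^{-2}f,\ba_ef\rangle=2\|x_er^{-2}f\|_2^2-\hbar\int\partial_e(x_er^{-2})|f|^2
\]
bounds the first form, and hence the second. The third equals $(|p|-r^{-1})-\ba^*\ba+O(U)$. For (iii), use the first term of \eqref{Asph}. Its symbol is $\gtrsim p^2+|p|$ when $|p|\le\frac12$, and $\gtrsim\epsilon(|p|-1)^2$ when $|p|>\epsilon$. For (iv), take $\epsilon=\frac12$ and write $\chi f=\chi f''+f'-(1-\chi)f'$. The first term is controlled by $\|f''\|_\B$ through \eqref{Ahardy}. The last is controlled by $\|pf'\|_2$ through Hardy's inequality.
\end{proof}

\subsection{Expansion of the interaction}
For a real density $\nu$ put
\[
m_0(\nu)=\int V_0\nu,\qquad\bm(\nu)=\int V_0\,\omega\,\nu\in\R^{d+1}.
\]
By \eqref{Ahardy} and Lemma \ref{forms}(ii), $|\bm(\re\bar fg)|\lesssim\|f\|_\A\|g\|_\HH$. The last component of $\bm$ is $m_1(\nu)=\int V_0\sigma\nu$. The same lemma gives
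\begin{equation}\label{mom}
2m_0(|f|^2)=K+S-\|f\|_\A^2,\qquad m_1(|f|^2)=S-K-b(f),\quad b=O(\A).
\end{equation}
Expansion in spherical harmonics is the usual tool for the stability of conformal inequalities \cite{BE}. We need a version which is uniform in the dimension.

\begin{lemma}\label{expand}
There are $\lambda_0=1+O(\hbar)$, $\lambda_1=\frac32+O(\hbar)$ and a positive semidefinite form $R$ with
\[
D(\nu,\nu')=\lambda_0m_0(\nu)m_0(\nu')+\lambda_1\bm(\nu)\cdot\bm(\nu')+R(\nu,\nu'),\qquad\|\re(\bar fg)\|_R\lesssim\|f\|_\A\|g\|_\A .
\]
\end{lemma}
\begin{proof}
Put $s=\omega\cdot\omega'$ and expand the kernel in \eqref{conf}:
\[
(1-s)^{-3/2}=1+\tfrac32s+\tfrac{15}8s^2+\tfrac{35}{16}s^3+\Phi(s),\qquad s^2=\tfrac1{d+1}+\Pi_2,\qquad s^3=\tfrac3{d+3}s+\Pi_3 .
\]
Here $\Pi_j$ is the scalar product of the traceless parts of $\omega^{\otimes j}$ and $\omega'^{\otimes j}$. The kernels $\Pi_2,\Pi_3,\Phi$ are positive semidefinite, and they define $R$. Moreover $0\le\Phi\lesssim s^4(1-s)^{-3/2}$.

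By polarization it suffices to treat $f=g$ real. Split $\tilde f=\phi+\psi$, where $\phi$ contains the degrees $k\le d$. Put $E_\phi=\hbar\phi^2+\hbar^2|\nabla\phi|^2$. By \eqref{Asph},
\[
\int E_\phi+\sum_{k>d}\ell_k\|\tilde f_k\|_2^2\lesssim\|f\|_\A^2 .
\]
Fix $\omega'$ and let $q=s^2/(1-s)$. For $j=1,2$, the function $\vartheta=q^j/s$ satisfies
\begin{gather*}
\operatorname{div}(\vartheta\nabla s)=(1-s^2)\vartheta'-d\,q^j,\\
(1-s^2)|\vartheta'|\lesssim q^{j-1}+q^j,\qquad|\vartheta\nabla s|^2\le2q^{2j-1}.
\end{gather*}
Integrating against $\phi^2$ and using Cauchy--Schwarz, we get for large $d$
\begin{equation}\label{sphH}
\int q^j\phi^2\lesssim\int q^{j-1}E_\phi,\qquad j=1,2 .
\end{equation}
Since $\Phi\lesssim q^2$, applying this in each variable gives $\iint\Phi\,\phi^2\phi^2\lesssim\|f\|_\A^4$. By \eqref{PSK}, also $\iint\Phi\,\psi^2\psi^2\lesssim\|f\|_\A^4$. As $\tilde f^2\le2\phi^2+2\psi^2$, this settles $\Phi$.

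For $\Pi_j$ we must bound $\int Y\tilde f^2$, where $Y=T(\omega,\dots,\omega)$ and $T$ is a traceless symmetric $j$-tensor of Hilbert--Schmidt norm one. Let $\alpha(\omega)\le1$ be the Hilbert--Schmidt norm of $T(\omega,\cdot)$. Then $|Y|+|\nabla Y|\lesssim\alpha$, and $\alpha^2$ is a convex combination of functions $(\omega\cdot\omega')^2$. So $\|\alpha\phi\|_2\lesssim\|f\|_\A$ by \eqref{sphH}. Since $-\Delta Y=j(j+d-1)Y$, we obtain
\[
\Big|\int Y\tilde f^2\Big|\lesssim\hbar\|\nabla\phi\|_2\|\alpha\phi\|_2+\|\alpha\phi\|_2\|\psi\|_2+\|\psi\|_2^2\lesssim\|f\|_\A^2 .\qedhere
\]
\end{proof}

Define $\Psi(f)=\max_y\int V_0(x-y)|f(x)|^2\,dx$.

\begin{lemma}[Concentration on a sphere]\label{conc}
If $f=f_d\in H^1(\R^d)$ satisfies $K,S\le1+o(1)$ and $P\ge1-o(1)$, then $\Psi(f)\to1$.
\end{lemma}
\begin{proof}
We have $2\Psi\le K+S$, since $\A\ge0$. By \eqref{PSK}, $\||p|^{3/4}f\|_2\to1$ and $\|(|p|-|p|^{1/2})f\|_2\to0$. Changing $f$ by $o(1)$ in $\HH$, we may assume that its spectrum lies in $|p|=1+o(1)$ and that $\rho=|f|^2$ is a probability density. The second inequality in \eqref{PSK} then gives $\iint(\kappa-1)^2\rho\rho\to0$. That is, $|x-x'|^2\to2$ in probability.

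So some ball of radius $2$ has probability $1-o(1)$. Condition $\rho$ on this ball, and let $y$ and $v$ be the resulting mean and variance. The average of $|x-x'|^2$ over $x'$ is $|x-y|^2+v$, and the average over both variables is $2v$. Hence $v\to1$ and $|x-y|\to1$ in probability. Finally, $V_0$ is bounded and equals $1$ on the unit sphere.
\end{proof}

\subsection{The linearized operators}
Let $\varphi$ be the rescaling of $\bar Q$ which satisfies
\[
L\varphi=0,\qquad L=p^2+\tfrac13-\tfrac43V,\qquad V=\kappa*\varphi^2 .
\]
By the Pohozaev identities, $M(\varphi)=K(\varphi)=P(\varphi)=:\mu$. Put
\[
S_*=S(\varphi)\le\mu,\qquad\beta=\mu/S_*\ge1,\qquad\LL=p^2+\beta|p|-2V .
\]

\begin{lemma}\label{gs}
We have $\mu,\,S_*,\,m_0(\varphi^2)=1+O(\hbar)$ and $\|\varphi\|_\B^2\lesssim\hbar$. For some number $\lambda=O(1)$,
\begin{equation}\label{Vexp}
V=(1+\tfrac34\lambda\hbar)V_0+\sqrt\hbar\,O(\A).
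\end{equation}
Moreover, for every $f\in H^1$,
\begin{equation}\label{gap}
\langle f,\LL f\rangle\ge\tfrac12\|f\|_\A^2-C\hbar|\langle V_0\varphi,f\rangle|^2,\qquad\langle f,Lf\rangle\ge\tfrac12\|f\|_\B^2-C\hbar|\langle V_0\varphi,f\rangle|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The maximum of $P/(M^{1/2}K^{3/2})$ is $1/\mu$. It is at most $1+C\hbar$ by \eqref{PSK}. It is at least $1-C\hbar$, by testing with $e^{-dr^2/4}$ and using Jensen's inequality. Then \eqref{PSK} gives $S_*\ge1-C\hbar$.

Since $\varphi$ is radially decreasing, $\Psi(\varphi)=m_0(\varphi^2)$. So $\|\varphi\|_\A=o(1)$ by Lemma \ref{conc}. Lemma \ref{expand} and \eqref{mom} now give
\[
\mu=P(\varphi)=1-\|\varphi\|_\A^2+O(\hbar+\|\varphi\|_\A^4).
\]
Therefore $\|\varphi\|_\A^2\lesssim\hbar$, $m_0(\varphi^2)=1+O(\hbar)$ and $\bm(\varphi^2)=O(\hbar)$. Lemma \ref{expand} applied to $D(\varphi^2,|f|^2)$ gives \eqref{Vexp}. Thus
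\[
L=\B-\lambda\hbar V_0+\sqrt\hbar\,O(\A),\qquad\|\varphi\|_\B^2=(\lambda+o(1))\hbar .
\]

As $\varphi>0$, we have $L\ge0$. Test this with $f=\Omega^{(d-2)/2}$, which satisfies $p^2f=(1+\hbar)\Omega^2f$. Up to a common factor, $\int V_0f^2=1+o(1)$ and $\|f\|_\B^2$ is the mean over $\mathbb S^d$ of
\[
1+\hbar+\tfrac13(1-\sigma)^{-2}-\tfrac43(1-\sigma)^{-1/2}=\hbar+\tfrac12\sigma^2+\cdots .
\]
This mean is $(\frac54+o(1))\hbar$. Hence $\lambda\le\frac54+o(1)$ and $\|\varphi\|_\A^2\le(\frac{15}8+o(1))\hbar$.

By \eqref{Asph}, for every $f$,
\[
\|f\|_\A^2\ge\hbar\big[(\tfrac92-o(1))\|\tilde f\|_2^2-3\|\tilde f_0\|_2^2\big].
\]
Taking $f=\varphi$ gives $\|\tilde\varphi_0\|_2^2\ge(\frac78-o(1))\|\tilde\varphi\|_2^2$. Thus $\|\tilde f_0\|_2^2\le(\frac18+o(1))\|\tilde f\|_2^2$ whenever $\tilde f\perp\tilde\varphi$, and then $\|f\|_\A^2\ge(\frac{33}8-o(1))\hbar\|\tilde f\|_2^2$. It follows that for all $f$
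\[
\|f\|_\A^2\ge4\hbar\int V_0|f|^2-C\hbar|\langle V_0\varphi,f\rangle|^2 .
\]
Now $\LL\ge(1-o(1))\A-\frac{15}8\hbar V_0$ and $L\ge(1-o(1))\B-\frac54\hbar V_0$. Since $\frac{15}{32}<\frac12$, we obtain \eqref{gap}.
\end{proof}

Put $g=\LL\varphi$. This function is not zero, and it is the obstruction to the usual virial argument. The next lemma provides the corrector that removes it. Let
\[
L_+f=Lf-\tfrac83\,\varphi\,\kappa*(\varphi f).
\]

\begin{lemma}\label{corr}
There is a real radial $h\in H^1$ with $L_+h=g$ and $h\perp\varphi$, such that
\[
\|h\|_\B\lesssim\sqrt\hbar,\qquad\|\varphi h\|_D\lesssim\hbar,\qquad|m_0(\varphi h)|\lesssim\hbar^{3/2}.
\]
For $f\in\{\varphi,h\}$ and every unit vector $e$,
\begin{equation}\label{weights}
\|rf\|_2\lesssim1,\qquad\|r\sigma f\|_2+\|r\,p_ef\|_2\lesssim\sqrt\hbar .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal Y$ be the space of real radial $H^1$ functions orthogonal to $\varphi$ and $V\varphi$. For $f\in\mathcal Y$, \eqref{Vexp} gives $|m_0(\varphi f)|\lesssim\hbar\|f\|_\A$. Since $\sigma V_0=\frac23(1-V_0)+O(\sigma^2)$, we also have $|\bm(\varphi f)|\lesssim\sqrt\hbar\|f\|_\B$. So $\|\varphi f\|_D\lesssim\sqrt\hbar\|f\|_\B$ by Lemma \ref{expand}, and $L_+\ge\frac13\B$ on $\mathcal Y$ by \eqref{gap}. As $\LL=O(\A)$, the Lax--Milgram lemma gives $h\in\mathcal Y$ with the three stated bounds and
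\[
L_+h=g+\alpha\varphi+\alpha'V\varphi .
\]

Let $\Lambda=\frac{d-1}2+x\cdot\nabla$. Then $L_+\varphi=-\frac83V\varphi$ and $L_+\Lambda\varphi=-\frac23\varphi$. The function $2g$ is the gradient of $K+\beta S-P$ at $\varphi$. Under the scaling generated by $\Lambda$, the quantities $M,S,K,P$ have degrees $-1,0,1,1$. Hence $g\perp\varphi$ and $g\perp\Lambda\varphi$. Pairing the equation for $h$ with $\varphi$ and $\Lambda\varphi$ gives $\alpha+\alpha'=0$ and $-\frac12\alpha+\frac14\alpha'=0$. So $\alpha=\alpha'=0$.

We turn to \eqref{weights}. Write $g=-\frac12Y\varphi$ with $Y=p^2-2\beta|p|+1$. Then $xg\in L^2$, and the equation for $h$ gives $xh\in H^1$, since $V$ decays like $r^{-3}$. For $f\in\{\varphi,h\}$ put $X_f^2=\sum_j\|x_jf\|_\B^2$. We have
\[
\sum_j\langle x_jf,Lx_jf\rangle=d\hbar^2\|f\|_2^2+\sum_j\langle x_jf,x_jLf\rangle,\qquad L\ge\tfrac12\B-C\hbar V_0,\qquad r^2V_0\lesssim1 .
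\]
Thus $X_\varphi^2\lesssim\hbar$. For $f=h$ we have $Lh=g+\frac83\varphi\,\kappa*(\varphi h)$. Here $Y=O(\B)$ and $\sum_j\|[x_j,Y]\varphi\|_2^2\lesssim\hbar^3$. Also $|D(\varphi h,r^2\varphi h)|\lesssim\hbar\sum_j\|x_j\varphi\|_\HH\|x_jh\|_\HH\lesssim X_\varphi X_h$. Therefore $X_h^2\lesssim\hbar+\sqrt\hbar X_h$, and $X_h^2\lesssim\hbar$.

Lemma \ref{forms}(i) now gives $\|rf\|_2+\|r\,pf\|_2\lesssim1$ and $\|r\sigma f\|_2\lesssim\sqrt\hbar$. Finally $\|r\,p_ef\|_2=d^{-1/2}\|r\,pf\|_2$, because $f$ is radial.
\end{proof}

\subsection{Galilean boosts}
A Galilean boost changes the $\Hc$ norm, so we cannot assume that the momentum is zero. We boost $\varphi$ and $h$ instead. Let $|\zeta|\lesssim\sqrt\hbar$, and write $f^\zeta=e^{i\zeta\cdot x/\hbar}f$. By \eqref{Ahardy}, $\|f^\zeta\|_\B\sim\|f\|_\B$. Put
\[
\LL_\zeta=\LL-3\zeta\cdot p+\tfrac32|\zeta|^2|p| .
\]

\begin{lemma}\label{boost}
If $u=a\varphi^\zeta+w$ with $0\le a\lesssim1$ and $w\perp\varphi^\zeta$, then
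\[
\langle u,\LL_\zeta u\rangle\ge2a\re\langle g^\zeta,w\rangle+c\|w\|_\A^2-o(|\zeta|^2).
\]
\end{lemma}
\begin{proof}
We have $\LL_\zeta f^\zeta=((\LL+n)f)^\zeta$, where $n$ is the Fourier multiplier
\[
n(p)=\beta(|p+\zeta|-|p|)-\zeta\cdot p-2|\zeta|^2+\tfrac32|\zeta|^2|p+\zeta| .
\]
Let $e=\zeta/|\zeta|$ and $q=(|p|-1)^2+p_e^2+\hbar$, so that $q=O(\B)$. On the annulus $\frac12\le|p|\le2$,
\begin{equation}\label{taylor}
|p+\zeta|=|p|+\frac{\zeta\cdot p}{|p|}+\frac{|\zeta|^2}{2|p|}\Big(1-\frac{p_e^2}{p^2}\Big)+O(|\zeta|^3).
\end{equation}
Off the annulus $q\sim1+p^2$. So $|p+\zeta|-|p|-\zeta\cdot p-\frac12|\zeta|^2$ and $n$ are $O(|\zeta|q)$ everywhere. Together with Lemma \ref{forms}, this also gives
\begin{equation}\label{Aboost}
\|f^\zeta\|_\A^2\lesssim\|f\|_\A^2+\sqrt\hbar\|f\|_\B^2 .
\end{equation}

{\bf The term $\varphi\varphi$.} Since $\langle\varphi,\LL\varphi\rangle=0$ and $\varphi$ is even, only the even part of $n$ matters. It is $O(|\zeta|^2\sqrt q)$ on the annulus by \eqref{taylor}. Elsewhere it is at least $-2|\zeta|^2$, by convexity. As $\langle\varphi,q\varphi\rangle\lesssim\hbar$, we get $\langle\varphi^\zeta,\LL_\zeta\varphi^\zeta\rangle\ge-o(|\zeta|^2)$.

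{\bf The cross term.} Split $w=w'+w''$ as in Lemma \ref{forms}(iii), with $\epsilon=\hbar^{1/4}$, and write $w''=f^\zeta$. Then $\|f\|_\B\lesssim\hbar^{-1/8}\|w\|_\A$. Hardy's inequality gives $\||p|^{-1}\varphi^\zeta\|_2\le\|r\varphi\|_2\lesssim1$. Therefore
\[
|\langle(n\varphi)^\zeta,w\rangle|\lesssim|\zeta|\,\|\varphi\|_\B\|f\|_\B+|\zeta|\,\|pw'\|_2=o(|\zeta|\,\|w\|_\A).
\]

{\bf The term $ww$.} We have $\int V_0|w'|^2\le\||p|^{3/4}w'\|_2^2\lesssim\sqrt\epsilon\|w\|_\A^2$. By Cauchy--Schwarz for the form $|p|^{3/2}-V_0$,
\[
|\langle w',V_0w''\rangle|=|\langle w',(|p|^{3/2}-V_0)w''\rangle|\lesssim\epsilon^{1/4}\|w\|_\A^2 .
\]
With \eqref{Vexp} and $|\langle f,nf\rangle|\lesssim\hbar^{1/4}\|w\|_\A^2$, this yields
\[
\langle w,\LL_\zeta w\rangle=\|w'\|_\A^2+\langle f,\LL f\rangle+o(\|w\|_\A^2).
\]
By orthogonality and \eqref{weights},
\[
\langle V_0\varphi,f\rangle=\langle(V_0-1)\varphi^\zeta,w\rangle-\langle V_0\varphi^\zeta,w'\rangle=O(\|w\|_\A).
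\]
So \eqref{gap} gives $\langle f,\LL f\rangle\ge\frac12\|f\|_\A^2-o(\|w\|_\A^2)$. Finally, \eqref{Aboost} gives $\|w\|_\A^2\lesssim\|w'\|_\A^2+\|f\|_\A^2$.
\end{proof}

\section{No soliton below the ground state}

\begin{proposition}\label{rigid}
Let $d$ be large, and let $u$ be a soliton-like solution of \eqref{eqh} with $S(u(t))\le S_*$ for all $t$. Then $u(t_n)\to\varphi$ in $\Hc$ modulo $G$, along some sequence $t_n$.
\end{proposition}

\begin{proof}
Let $\zeta=\langle u,pu\rangle$ be the momentum, and put
\[
\Theta=K(u)-P(u),\qquad\tau=\beta(S_*-S(u))\ge0 .
\]
Lemma \ref{virial} says that the time average of $\Theta$ is $|\zeta|^2/M$, where $M=M(u)$. In particular the energy $\Theta+\frac13P$ is positive. By scaling we may assume that it equals $\mu/3$. Then
\[
K=\mu-2\Theta,\qquad P=\mu-3\Theta .
\]
By \eqref{PSK}, $\Theta\ge-C\hbar K$, and so $K\le1+C\hbar$.

\medskip
{\bf Step 1: the momentum is small.} Split $x=(x_e,x_\perp)$ with $e$ parallel to $\zeta$. Since $|x-x'|\ge|x_\perp-x'_\perp|$, we can apply \eqref{PSK} in the $d-1$ transversal variables and use the triangle inequality for the norm $D$. With $S_\perp=\langle u,|p_\perp|u\rangle$, this gives
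\[
P\le(1+C\hbar)\,S_\perp\|p_\perp u\|_2^2\le(1+C\hbar)\sqrt{S^2-|\zeta|^2}\,\big(K-|\zeta|^2/M\big).
\]
The functions $P$ and $K-|\zeta|^2/M$ have the same positive average. Hence $\sup_tS^2-|\zeta|^2\ge1-C\hbar$. As $S\le S_*$ and $M\ge S^2/K$, we conclude that
\[
|\zeta|^2\lesssim\hbar,\qquad M\ge1-C\hbar .
\]

\medskip
{\bf Step 2: the center.} By Lemma \ref{conc} there is $\eta=o(1)$, with $\eta\ge\hbar^{1/4}$, such that
\begin{equation}\label{far}
\Psi(u(t))\le1-\eta\quad\Longrightarrow\quad\Theta\ge\hbar^{1/4}.
\end{equation}
In Steps 2--4 we consider a time at which $\Psi(u)>1-2\eta$. Let $y(t)$ maximize $V_0*\rho$, where $\rho=|u|^2$. At the time considered we translate $y$ to the origin. Then $m_0(\rho)=1+o(1)$, $\|u\|_\A=o(1)$ and $\tau=o(1)$.

Let $\Gamma=\Omega^{5/2}x=-\frac23\nabla V_0$. Maximality gives $\int\Gamma\rho=0$, which says that the first $d$ components of $\bm(\rho)$ vanish. Lemma \ref{forms}(ii) gives, in operator norm,
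\begin{equation}\label{hess}
\int\nabla\Gamma\,\rho=I+o(1),\qquad\nabla\Gamma=\Omega^{5/2}I-\tfrac52\Omega^{7/2}x\otimes x .
\end{equation}
Uniformly in $z$, we have $V_0*\rho(z)=(1+|z|^2/2)^{-3/2}+o(1)$. Indeed, the region $r\ge3$ contributes $O(\|p(\chi u)\|_2^2)=o(1)$ by Hardy's inequality. For $r\le3$, the function $V_0(x-z)$ differs from $(1+|z|^2/2)^{-3/2}$ by $O(|\sigma|+|x\cdot z|/|z|)$. The third derivatives of $V_0*\rho$ are bounded, again by Hardy's inequality. With \eqref{hess}, this shows that the maximizer is unique and nondegenerate. So $y$ is a $C^1$ function of $t$.

Choose the phase of $u$ so that
\[
u=a\varphi^\zeta+w,\qquad a\ge0,\qquad w\perp\varphi^\zeta,
\]
and put $\E=\|w\|_\A+|\zeta|$ and $\delta\rho=\rho-\varphi^2$. By \eqref{weights} we have $a\lesssim1$. So $\|w\|_\HH\lesssim1$ and $\E=o(1)$. Lemma \ref{expand} gives $\|\delta\rho\|_D=o(1)$.

We claim that
\begin{equation}\label{ydot}
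\dot y=2\zeta+o(\E).
\end{equation}
Let $j(f)=\re(\bar fpf)=\im(\bar f\ba f)$, so that $\partial_t\rho=-2\operatorname{div}j(u)$. Differentiating $\int\Gamma(x-y)\rho=0$ gives
\[
e\cdot\Big(\int\nabla\Gamma\,\rho\Big)\dot y=2e\cdot\zeta+2b_e(u),\qquad b_e(f)=\int(\nabla\Gamma-I)e\cdot j(f).
\]
Write
\[
b_e(f)=\int\big(\nabla\Gamma-(1-\chi^2)I\big)e\cdot j(f)-\langle\chi f,p_e\chi f\rangle .
\]
The vector field in the integral is $O(|\sigma|/r+|x_e|/r^2)$. So $b_e=O(\A)$ by Lemma \ref{forms}. Also $b_e(\varphi^\zeta)=o(|\zeta|)$, since $j(\varphi^\zeta)=\zeta\varphi^2$ and $\varphi^2$ satisfies \eqref{hess}. Hence $b_e(u)=o(\E)$, which proves \eqref{ydot}.

\medskip
{\bf Step 3: a lower bound for the virial.} Since $2\int V\rho=P+\mu-\|\delta\rho\|_D^2$, we have the identity
\begin{equation}\label{id}
\Theta=\tau+\langle u,\LL u\rangle-\|\delta\rho\|_D^2 .
\end{equation}
From $\delta\rho=(a^2-1)\varphi^2+2a\re(\overline{\varphi^\zeta}w)+|w|^2$ we get
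\begin{equation}\label{a}
|a^2-1|\lesssim\|\delta\rho\|_D+\|w\|_\HH .
\end{equation}
As $\|\varphi^\zeta\|_\A^2\lesssim\hbar$, every Hermitian form $b=O(\A)$ therefore satisfies
\[
b(u)-b(\varphi^\zeta)=o(\|\delta\rho\|_D+\E).
\]
The same argument gives $\|\delta\rho\|_R=o(\|\delta\rho\|_D+\E)$.

Replacing $\varphi$ by $\varphi^\zeta$ does not change the density. It changes $K$ and $S$ by $O(|\zeta|^2)$, because $\varphi$ is even and $\||p|^{-1/2}\varphi\|_2\lesssim1$. Apply this to the forms in \eqref{mom} and to $\LL$. Lemma \ref{expand} and \eqref{id} give
\[
\|\delta\rho\|_D\lesssim|\Theta|+\tau+o(\|\delta\rho\|_D+\E),\qquad|\Theta|\le\tau+o(\|\delta\rho\|_D+\E).
\]
Hence
\begin{equation}\label{drho}
\|\delta\rho\|_D\lesssim\tau+o(\E),\qquad\|\delta\rho\|_D^2=o(\tau+\E^2).
\end{equation}

Next, $\langle u,\LL u\rangle=\langle u,\LL_\zeta u\rangle+3|\zeta|^2-\frac32|\zeta|^2S$. Here $S\le1+o(1)$, and $|\zeta|^2/M\le(1+o(1))|\zeta|^2$ by Step 1. So \eqref{id}, \eqref{drho} and Lemma \ref{boost} yield
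\begin{equation}\label{static}
\Theta-\frac{|\zeta|^2}M\ge2a\re\langle g^\zeta,w\rangle+c(\tau+\E^2).
\end{equation}

\medskip
{\bf Step 4: the corrector.} Define
\[
v(t,x)=e^{-i\zeta\cdot x/\hbar}u(t,x+y(t)),\qquad\mathcal J(t)=\im\big(\overline{\langle\varphi,v\rangle}\,\langle h,v\rangle\big).
\]
The function $\mathcal J$ does not depend on the phase of $u$, and $|\mathcal J|\lesssim1$ by \eqref{weights}. We have $i\hbar\partial_tv=Tv$, where up to a real constant
\[
T=L-\tfrac43\,\kappa*\delta\rho-(\dot y-2\zeta)\cdot p .
\]
Therefore
\[
\hbar\dot{\mathcal J}=\re\big(\overline{\langle\varphi,Tv\rangle}\langle h,v\rangle-\overline{\langle\varphi,v\rangle}\langle h,Tv\rangle\big),
\]
and the real constant does not contribute. Write $v=a\varphi+z$ with $z^\zeta=w$, and let $z_1=\re z$. Then $\langle\varphi,v\rangle=\mu a$ and $\langle h,v\rangle=\langle h,z\rangle$. We treat the three parts of $T$ in turn.

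By \eqref{weights}, $|\langle p_ef,z\rangle|\lesssim\sqrt\hbar\|w\|_\HH\lesssim\E$ for $f\in\{\varphi,h\}$. With \eqref{ydot}, the last part of $T$ contributes $o(\E^2)$.

Since $L\varphi=0$ and $L_+h=g$, the part $L$ contributes
\[
-\mu a\langle g,z_1\rangle-\tfrac83\mu a\,D(\varphi z_1,\varphi h).
\]

The middle part contributes
\[
\tfrac43D(\delta\rho,\ \mu a^2\varphi h+\nu),\qquad\nu=\re\big(\mu a\,hz-\overline{\langle h,z\rangle}\,\varphi v\big).
\]
For $f\in\{\varphi,h\}$ and $k\in H^1$, Lemmas \ref{expand} and \ref{corr} show that $\nu'=\re(\overline{f^\zeta}k)$ satisfies
\[
\Big|m_0(\nu')-\int\nu'\Big|+|\bm(\nu')|+\|\nu'\|_R\lesssim\sqrt\hbar\|k\|_\HH .
\]
Both $\nu$ and $\varphi z_1$ have integral zero, and $|\langle h,z\rangle|\lesssim\|w\|_\HH$. Thus
\[
\|\nu\|_D+\|\varphi z_1\|_D\lesssim\sqrt\hbar\|w\|_\HH\lesssim\min(\sqrt\hbar,\E).
\]
By \eqref{drho}, $D(\delta\rho,\nu)=o(\tau+\E^2)$. Next, $h\perp V\varphi$ gives
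\[
D(\delta\rho,\varphi h)=2aD(\varphi z_1,\varphi h)+D(|w|^2,\varphi h).
\]
By Lemmas \ref{expand} and \ref{corr},
\[
|D(|w|^2,\varphi h)|\lesssim\hbar^{3/2}\|w\|_\HH^2+\hbar\|w\|_\A\|w\|_\HH+\hbar\|w\|_\A^2=o(\E^2).
\]

The two multiples of $D(\varphi z_1,\varphi h)$ add up to $\frac83\mu a(a^2-1)D(\varphi z_1,\varphi h)$. By \eqref{a} and \eqref{drho}, this is
\[
O\big(\hbar\,\E\,(\tau+\hbar^{-1/2}\E)\big)=o(\tau+\E^2).
\]
Altogether, $\hbar\dot{\mathcal J}=-\mu a\re\langle g^\zeta,w\rangle+o(\tau+\E^2)$. This cancels the linear term in \eqref{static}, and we obtain
\begin{equation}\label{near}
\Theta-\frac{|\zeta|^2}M+\frac{2\hbar}\mu\dot{\mathcal J}\ge c(\tau+\E^2)\qquad\text{whenever }\Psi(u)>1-2\eta .
\end{equation}

\medskip
{\bf Step 5: conclusion.} Let $0\le\psi\le1$ be smooth and supported in $(1-2\eta,\infty)$, with $\psi=1$ on $[1-\eta,\infty)$ and $|\psi'|\lesssim1/\eta$. By Hardy's inequality,
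\[
|\partial_t(V_0*\rho)|\le2\,|\nabla V_0|*|j(u)|\lesssim K\lesssim1 .
\]
So $t\mapsto\Psi(u(t))$ has Lipschitz constant $O(1)$. Put
\[
\mathcal G(t)=\Theta-\frac{|\zeta|^2}M+\frac{2\hbar}\mu\frac d{dt}\big[\psi(\Psi(u))\,\mathcal J\big].
\]
The bracket is bounded, so $\mathcal G$ has time average zero. There are three cases.
\begin{itemize}
\item If $\Psi>1-\eta$, then $\mathcal G\ge c(\tau+\E^2)$ by \eqref{near}.
\item If $\Psi\le1-2\eta$, then $\mathcal G\ge\hbar^{1/4}-C\hbar$ by \eqref{far}.
\item If $1-2\eta<\Psi\le1-\eta$, then $\|\delta\rho\|_D\gtrsim|m_0(\delta\rho)|\gtrsim\eta$. So $\tau+\E^2\gtrsim\sqrt\hbar$ by \eqref{drho}. The term containing $\psi'$ is $O(\hbar/\eta)=O(\hbar^{3/4})$. A convex combination of \eqref{far} and \eqref{near} gives $\mathcal G\gtrsim\sqrt\hbar$.
\end{itemize}
Now fix $d$ large. Since $\mathcal G$ has average zero, there are times $t_n$ in the first case with $\tau+\E\to0$. Then $\zeta=0$ and $w\to0$ in $\HH$. By \eqref{drho} and \eqref{a}, $a\to1$. Thus $u(t_n)\to\varphi$ modulo phase and translation.
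\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T3} gives a soliton-like solution with $\sup_t\|u\|_{\Hc}\le A_c\le\|\bar Q\|_{\Hc}$. By Proposition \ref{rigid}, its norm tends to $\|\bar Q\|_{\Hc}$ along a sequence of times. Hence $A_c=\|\bar Q\|_{\Hc}$.

Now let $u$ blow up forward with $\limsup_{t\to\sup I}\|u(t)\|_{\Hc}=A_c$. Let $\mathcal C_u$ be the set of nonzero limits of sequences $g_nu(t_n)$ with $t_n\to\sup I$ and $g_n\in G$. By Proposition \ref{PS}, it is a nonempty closed subset of $\mathcal C$. It is invariant under $G$ and under the flow. By Theorem \ref{T3} it contains a soliton-like orbit, and by Proposition \ref{rigid} it contains $\bar Q$.
\end{proof}

\end{document}
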